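\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CR}{\mathcal C}
\newcommand{\AR}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A singular Liouville equation on the disk]{A short proof of the classification of solutions of a singular Liouville equation on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all solutions of
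\[
\Delta u+\la|x|^{2\al}e^u=0\quad\text{in }B,\qquad u=0\quad\text{on }\pa B,
\]
in closed form, where $B\subset\mathbb R^2$ is the unit disk and $\al,\la>0$ are arbitrary. Up to rotation there are exactly $\big\lceil\sqrt{(1+\al)^2-\la/2}\,\big\rceil+1$ solutions if $\la\le2(1+\al)^2$, and there are none otherwise. Letting $\la\to0$ gives the classification of blow-up solutions due to Chen, Li, Li and Wei, without any blow-up analysis. The key point is that the normal derivative of a solution satisfies the stationary Benjamin--Ono equation on the circle. The proof is self-contained and uses little beyond the Cauchy--Riemann equations and Hopf's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\mathbb R^2=\mathbb C$ be the unit disk and let $\al,\la>0$. Our subject is the Dirichlet problem
\begin{equation}\label{eq:sing}
\Delta\tilde u+\la e^{\tilde u}=4\pi\al\delta_0\quad\text{in }B,\qquad \tilde u=0\quad\text{on }\pa B.
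\end{equation}
For $u=\tilde u-2\al\log|x|$ it takes the form
\begin{equation}\label{eq:main}
\Delta u+\la|x|^{2\al}e^{u}=0\quad\text{in }B,\qquad u=0\quad\text{on }\pa B.
\end{equation}
Equations of this kind describe metrics of constant curvature with a conical point, and they arise as mean field limits of vortex systems. As $\la\to0$, the measure $\la|x|^{2\al}e^u\rd x$ may concentrate, with mass $8\pi$ at a regular point and mass $8\pi(1+\al)$ at the origin \cite{BT,BM,LS}. Concentrating solutions were constructed by finite-dimensional reduction in \cite{DKM,EGP}.

We adopt the terminology of \cite{CLLW}. Let $\CR_\la$ be the set of solutions of \eqref{eq:main} in $H^1_0(B)$, and put
\[
\CR_{\la,s}=\Big\{u\in\CR_\la:\ \Big|\la\int_B|x|^{2\al}e^u\rd x-8\pi s\Big|<4\la\Big\}.
\]
Suppose that $\la_n\to0$ and $u_n\in\CR_{\la_n}$. If the measures $\la_n|x|^{2\al}e^{u_n}\rd x$ converge to $8\pi(1+\al)\delta_0$, the sequence is a \emph{singular bubble solution}. If they converge to $8\pi\sum_{j=1}^m\delta_{a_j}$ with distinct $a_j\in B\setminus\{0\}$, it is an \emph{$m$-peak bubble solution}.

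Bartolucci and Montefusco \cite{BMo} located the peaks for $m=1,2$, and Bartolucci \cite{Ba} studied polygonal configurations for $m\ge3$. Gladiali, Grossi and Neves \cite{GGN} showed that global branches of non-radial solutions bifurcate from the radial ones at $\la=2((1+\al)^2-m^2)$, which bounds the number of solutions from below. The complete classification for small $\la$ is due to Chen, Li, Li and Wei \cite{CLLW}. They determine the critical points of an $m$-vortex Hamiltonian by means of monodromy-free Schr\"odinger operators. They then compute its Hessian, and prove local uniqueness in three separate cases using refined blow-up estimates. Existence of the peaked solutions comes from \cite{DKM,EGP}.

We show that \eqref{eq:main} can instead be solved outright. For $0<\la\le2(1+\al)^2$ set
\[
\beta=1+\al,\qquad \si=\sqrt{\beta^2-\la/2}\in[0,\beta),\qquad M_\si=\{0,\si\}\cup\{m\in\mathbb Z:0<m<\si\}.
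\]
For $m\in M_\si$ define a holomorphic function $F_m$ on $\ov B$ as follows: $F_m\equiv m$ if $m\in\{0,\si\}$, and otherwise
\begin{equation}\label{eq:Fm}
F_m(z)=m\,\frac{1+qz^m}{1-qz^m},\qquad q=\sqrt{\frac{\si-m}{\si+m}}.
\end{equation}
Finally, let
\begin{equation}\label{eq:um}
u_{\la,m}(z)=-2\log\frac{(\beta+\si)\,|\beta-F_m(z)|^2+(\beta-\si)\,|z|^{2\beta}\,|\beta+F_m(z)|^2}{2\beta(\beta^2-m^2)}.
\end{equation}

\begin{theorem}\label{thm:all}
Let $\al>0$. If $\la>2\beta^2$, then \eqref{eq:main} has no solution. If $0<\la\le2\beta^2$, its solutions are exactly the functions $u_{\la,m}$, $m\in M_\si$, and their rotations. Moreover,
\begin{equation}\label{eq:mass}
\la\int_B|x|^{2\al}e^{u_{\la,m}}\rd x=8\pi m+4\pi(\beta-\si).
\end{equation}
In particular, there are exactly $\lceil\si\rceil+1$ solutions up to rotation.
\end{theorem}

The main result of \cite{CLLW} (Theorem 1.2 there, with the count in Theorem 1.3) can be read off from these formulas. We state it with an explicit $\la_\al$.

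\begin{theorem}\label{thm:blow}
Let $\al>0$ and $\la_\al=1+\al-\lceil\al\rceil$.
\begin{enumerate}
\item[(i)] For $0<\la<\la_\al$, the set $\CR_\la$ is the disjoint union of $\CR_{\la,0}=\{u_{\la,0}\}$, $\CR_{\la,1+\al}=\{u_{\la,\si}\}$ and the sets $\CR_{\la,m}$, $m=1,\dots,\lceil\al\rceil$, where $\CR_{\la,m}$ consists of the rotations of $u_{\la,m}$. Thus there are $\lceil\al\rceil+2$ solutions up to rotation.
\item[(ii)] As $\la\to0$, $u_{\la,0}$ tends to $0$ uniformly, and $u_{\la,\si}$ is a singular bubble solution blowing up only at $0$. For each positive integer $m<1+\al$, $u_{\la,m}$ is an $m$-peak bubble solution. Its blow-up points are the vertices of a regular $m$-gon centered at $0$, of radius
\[
r_{\al,m}=\Big(\frac{\al+1-m}{\al+1+m}\Big)^{\frac1{2m}}.
\]
\item[(iii)] There are no other bubble solutions. For large $n$, a singular bubble solution $u_n$ equals $u_{\la_n,\si(\la_n)}$. An $m$-peak bubble solution $u_n$ has $m<1+\al$ and, for large $n$, is a rotation of $u_{\la_n,m}$.
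\end{enumerate}
\end{theorem}

By Theorem \ref{thm:all}, the exact range in which the count equals $\lceil\al\rceil+2$ is $0<\la<2(\beta^2-\lceil\al\rceil^2)$, and the lower bounds of \cite{GGN} are sharp.

The method also yields the other two theorems of \cite{CLLW}, although we need neither of them for Theorem \ref{thm:blow}. The first concerns the Hamiltonian
\[
\Phi_m(z_1,\dots,z_m)=2\al\sum_j\log|z_j|+2\sum_{j,k}\log|1-z_j\bar z_k|-2\sum_{j\ne k}\log|z_j-z_k|.
\]

\begin{theorem}\label{thm:crit}
Distinct points $z_1,\dots,z_m\in B\setminus\{0\}$ form a critical point of $\Phi_m$ if and only if $m<1+\al$ and they are the vertices of a regular $m$-gon of radius $r_{\al,m}$ centered at $0$.
\end{theorem}

\begin{theorem}\label{thm:nondeg}
Let $0<\la<\la_\al$ and $u\in\CR_\la$. Every bounded solution of
\begin{equation}\label{eq:lin}
\Delta\phi+\la|x|^{2\al}e^u\phi=0\quad\text{in }B,\qquad\phi=0\quad\text{on }\pa B
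\end{equation}
is a multiple of the angular derivative $u_\theta$. In particular, $\phi\equiv0$ if $u$ is radial.
\end{theorem}

The proof of Theorem \ref{thm:all} rests on the classical holomorphic quadratic differential of a solution, that is, the Schwarzian derivative of its developing map. Its boundary values have been used before for Liouville equations with Neumann or Robin conditions; see \cite{HW} and, closest to our computation, Dou, Hu and Peng \cite{DHP}. Under the Dirichlet condition, they turn out to force the equation $p_r=p^2-\si p$ on $\pa B$, where the harmonic function $p$ has boundary values $-\frac14u_r+\text{const}$. This is the equation of Benjamin's periodic internal waves \cite{Be}, whose uniqueness was proved by Amick and Toland \cite{AT}; see also \cite[Appendix B]{Wi}. Proposition \ref{prop:AT} below is the periodic case of their theorem. The idea of its proof, to reach a complex ODE through the maximum principle, is also theirs. On the disk the argument takes only a few lines, so we give it in full. What we add is the reduction of \eqref{eq:main} to this equation and the formula \eqref{eq:um}, neither of which we have found in the literature.

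Section \ref{sec:normal} determines the possible normal derivatives. Section \ref{sec:unique} shows that each of them belongs to exactly one solution, and Section \ref{sec:proof} deduces Theorems \ref{thm:all} and \ref{thm:blow}. The supplementary Section \ref{sec:further} proves Theorems \ref{thm:crit} and \ref{thm:nondeg}.

\section{Determining the normal derivative}\label{sec:normal}

In this section we derive the equation for the normal derivative and solve it. Write $z=re^{i\theta}$, $t=\log r$, and
\[
D=z\pa_z=\tfrac12(\pa_t-i\pa_\theta),\qquad\bar D=\bar z\pa_{\bar z},\qquad 4D\bar D=\pa_t^2+\pa_\theta^2=r^2\Delta.
\]
Let $\AR$ be the set of functions that are holomorphic in $B$, smooth on $\ov B$ and real at $0$. Every smooth real function on $\pa B$ is the real part of exactly one element of $\AR$. For $f=a+ib\in\AR$, the Cauchy--Riemann equations give
\begin{equation}\label{eq:CR}
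a_r=b_\theta,\qquad b_r=-a_\theta,\qquad Df=f_r=a_r-ia_\theta\qquad\text{on }\pa B.
\end{equation}

\subsection{Reduction to a Neumann problem}
Let $u\in\CR_\la$. By the Moser--Trudinger inequality and elliptic regularity, $u\in C^2(\ov B)\cap C^\infty(\ov B\setminus\{0\})$. The function $v=u+2\beta\log r$ vanishes on $\pa B$ and satisfies $4D\bar Dv=-\la e^v$ away from $0$. Since $Dv=Du+\beta$, we may define
\begin{equation}\label{eq:T}
T=\tfrac14(Dv)^2-\tfrac12D^2v-\tfrac14\beta^2=\tfrac14(Du)^2+\tfrac\beta2Du-\tfrac12D^2u.
\end{equation}

\begin{proposition}\label{prop:red}
If $u\in\CR_\la$, then $\la\le2\beta^2$. Define $F=p+ih\in\AR$ by
\begin{equation}\label{eq:p}
-u_r=2(\beta-\si)+4p\quad\text{on }\pa B.
\end{equation}
Then $T=DF$ in $B$, and
\begin{equation}\label{eq:BO}
p_r=p(p-\si)\quad\text{on }\pa B.
\end{equation}
\end{proposition}

\begin{proof}
Away from the origin,
\[
2\bar DT=Dv\cdot D\bar Dv-D(D\bar Dv)=-\tfrac\la4\big(e^vDv-De^v\big)=0.
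\]
By the second expression in \eqref{eq:T}, $T$ is continuous on $\ov B$ and $T(0)=0$. Hence $T$ is holomorphic in $B$.

On $\pa B$ put $g=v_t=u_r+2\beta$. There $v=v_\theta=v_{\theta\theta}=0$, so $v_{tt}=-\la$. Thus $Dv=g/2$ and $4D^2v=-\la-2ig_\theta$, which gives
\[
16\,T=g^2+2\la-4\beta^2+4ig_\theta\quad\text{on }\pa B.
\]
The mean of $T$ over $\pa B$ is $T(0)=0$, so $\la\le2\beta^2$. Substituting $2\la-4\beta^2=-4\si^2$ and $g=2\si-4p$, we obtain
\begin{equation}\label{eq:Tb}
T=p(p-\si)-ip_\theta\quad\text{on }\pa B.
\end{equation}
By \eqref{eq:CR}, the holomorphic function $T-DF$ is real on $\pa B$, hence constant. It vanishes at $0$, so $T=DF$. The real part of \eqref{eq:Tb} is now \eqref{eq:BO}.
\end{proof}

\subsection{Solution of the Neumann problem}
We use the following consequence of Hopf's lemma.

\begin{lemma}\label{lem:hopf}
Let $p,W\in C^1(\ov B)$ be harmonic in $B$, with $p>0$ on $\ov B$ and $W(0)=0$. If $p_r=Vp$ and $W_r=VW$ on $\pa B$ for the same function $V$, then $W\equiv0$.
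\end{lemma}

\begin{proof}
Let $c=\max_{\pa B}W/p$. The harmonic function $cp-W$ is nonnegative and vanishes at some point of $\pa B$. Its normal derivative $V(cp-W)$ vanishes there too. Hopf's lemma gives $W=cp$, and $W(0)=0$ gives $c=0$.
\end{proof}

\begin{proposition}[Amick--Toland]\label{prop:AT}
Let $\si\ge0$. A function $F=p+ih\in\AR$ satisfies \eqref{eq:BO} if and only if $F(z)=F_m(e^{i\theta_0}z)$ for some $m\in M_\si$ and $\theta_0\in\mathbb R$. In that case $F(0)=m$, $p\ge0$, and
\begin{align}
2DF&=F^2-m^2\quad\text{in }B,\label{eq:A}\\
|F-\si|^2&=\si^2-m^2\quad\text{on }\pa B.\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
The constant solutions are $0$ and $\si$, and all assertions are clear for them. Let $F$ be a non-constant solution. At a minimum point of $p$ on $\pa B$, Hopf's lemma gives $p(p-\si)=p_r<0$. Hence $p>0$ on $\ov B$, and in particular $m:=F(0)>0$.

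Consider $G=2DF-F^2\in\AR$. By \eqref{eq:CR} and \eqref{eq:BO},
\begin{equation}\label{eq:G}
\Re G=(p-\si)^2+h^2-\si^2,\qquad\Im G=-2(p_\theta+ph)\qquad\text{on }\pa B.
\end{equation}
Since $h_\theta=p_r=p(p-\si)$ on $\pa B$, it follows that
\[
(\Im G)_r=-(\Re G)_\theta=-2(p-\si)p_\theta-2hp(p-\si)=(p-\si)\Im G\quad\text{on }\pa B.
\]
Lemma \ref{lem:hopf}, with $V=p-\si$, gives $\Im G\equiv0$. So $G\equiv G(0)=-m^2$. This is \eqref{eq:A}, and the first identity in \eqref{eq:G} becomes \eqref{eq:B}.

Now put $w=(F-m)/(F+m)$, so that $|w|<1$ on $\ov B$ and $F=m(1+w)/(1-w)$. Equation \eqref{eq:A} is equivalent to $Dw=mw$. Comparing Taylor coefficients, we see that $m$ is an integer and $w=cz^m$ with $c\ne0$. Moreover,
\[
|1-w|^2\big(|F-\si|^2-\si^2+m^2\big)=2m\big((\si+m)|w|^2-(\si-m)\big),
\]
so \eqref{eq:B} is equivalent to $|c|^2=(\si-m)/(\si+m)$. Therefore $m<\si$ and $F$ is a rotation of $F_m$.

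Conversely, these two equivalences show that the functions \eqref{eq:Fm} satisfy \eqref{eq:A} and \eqref{eq:B}. On $\pa B$ we then have $2p_r=p^2-h^2-m^2$ and $h^2=2\si p-p^2-m^2$, which give \eqref{eq:BO}.
\end{proof}

\section{Uniqueness and existence results}\label{sec:unique}

We now pass from the normal derivative back to the solution.

\begin{proposition}\label{prop:unique}
If $u_1,u_2\in\CR_\la$ have the same normal derivative on $\pa B$, then $u_1\equiv u_2$.
\end{proposition}

\begin{proof}
The two solutions have the same $F$, so $T_1=T_2$ by Proposition \ref{prop:red}. The function $Y=e^{-(v_1+v_2)/2}D(v_1-v_2)$ therefore satisfies
\[
DY=2e^{-(v_1+v_2)/2}(T_2-T_1)=0.
\]
Thus $Y$ is antiholomorphic in $B\setminus\{0\}$. It vanishes on $\pa B$, so $Y\equiv0$ by Schwarz reflection. Hence the real function $u_1-u_2$ is constant, and it is zero on $\pa B$.
\end{proof}

\begin{proposition}\label{prop:exist}
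Let $0<\la\le2\beta^2$ and $m\in M_\si$. Then $u_{\la,m}$ solves \eqref{eq:main} and satisfies \eqref{eq:p} with $p=\Re F_m$.
\end{proposition}

\begin{proof}
Write $F=F_m$ and $u=u_{\la,m}$, and let $N$ be the numerator in \eqref{eq:um}. Since $p\ge0$ and $F(0)=m<\beta$, we have $N>0$ on $\ov B$. Also $N\in C^2(\ov B)$, because $\beta>1$.

\emph{The equation.} Locally in $B\setminus\{0\}$, $N=|y_1|^2+|y_2|^2$ with the holomorphic functions
\[
y_1=\sqrt{\beta+\si}\,(\beta-F),\qquad y_2=\sqrt{\beta-\si}\,z^\beta(\beta+F).
\]
By \eqref{eq:A} and $\beta^2-\si^2=\la/2$,
\[
y_1y_2'-y_2y_1'=\sqrt{\la/2}\;\beta z^\al\,(\beta^2-F^2+2DF)=\sqrt{\la/2}\;\beta(\beta^2-m^2)z^\al.
\]
Liouville's identity $\Delta\log N=4|y_1y_2'-y_2y_1'|^2/N^2$ now gives
\[
-\Delta u=2\Delta\log N=\la|z|^{2\al}\,\frac{4\beta^2(\beta^2-m^2)^2}{N^2}=\la|z|^{2\al}e^u.
\]
By continuity this holds at $0$ as well.

\emph{The boundary values.} Expanding the squares, we find
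\begin{equation}\label{eq:N}
N=2\beta\big(\beta^2-\si^2+|F-\si|^2\big)+(\beta-\si)(r^{2\beta}-1)|\beta+F|^2.
\end{equation}
By \eqref{eq:B}, $N=2\beta(\beta^2-m^2)$ on $\pa B$. So $u=0$ there.

\emph{The normal derivative.} On $\pa B$, \eqref{eq:B} reads $|F|^2=2\si p-m^2$. Together with \eqref{eq:A} and \eqref{eq:BO}, this yields
\begin{align*}
\pa_r|F-\si|^2&=\Re(2\bar F\,DF)-2\si p_r=p(|F|^2-m^2)-2\si p(p-\si)=2(\si^2-m^2)p,\\
|\beta+F|^2&=\beta^2-m^2+2(\beta+\si)p.
\end{align*}
Differentiating \eqref{eq:N} at $r=1$, we get $N_r=2\beta(\beta^2-m^2)(\beta-\si+2p)$. Hence $-u_r=2N_r/N=2(\beta-\si)+4p$.
\end{proof}

\begin{remark}
Formula \eqref{eq:um} is found as follows. The identity $T=DF$ says that $e^{-v/2}$ solves $D^2y=(\beta^2/4+DF)y$. In view of \eqref{eq:A}, this equation is a Darboux transform of $D^2y=\beta^2y/4$, with solutions $z^{\pm\beta/2}(\beta\pm F)$. One then looks for $e^{-v/2}$ as a combination of their squared moduli.
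\end{remark}

\section{Proof of Theorems \ref{thm:all} and \ref{thm:blow}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $u\in\CR_\la$. By Propositions \ref{prop:red} and \ref{prop:AT}, $\la\le2\beta^2$ and $F(z)=F_m(e^{i\theta_0}z)$ for some $m\in M_\si$. By Proposition \ref{prop:exist}, $u_{\la,m}(e^{i\theta_0}z)$ is a solution with the same normal derivative as $u$. It equals $u$ by Proposition \ref{prop:unique}. Conversely, every $u_{\la,m}$ is a solution.

The mass of $u_{\la,m}$ is $-\int_{\pa B}u_r\rd\theta$, and the mean of $p$ over $\pa B$ is $m$. So \eqref{eq:p} gives \eqref{eq:mass}. Different $m$ give different masses, hence inequivalent solutions, and $M_\si$ has $\lceil\si\rceil+1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
(i) Let $0<\la<\la_\al$. Since $\beta-\si=\la/(2\beta+2\si)<\la_\al$, we have
\begin{equation}\label{eq:range}
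1\le\lceil\al\rceil<\si<\beta\le\lceil\al\rceil+1.
\end{equation}
Thus $M_\si=\{0,1,\dots,\lceil\al\rceil,\si\}$ and $4\pi(\beta-\si)<\pi\la<4\la$. By \eqref{eq:mass}, $u_{\la,m}\in\CR_{\la,m}$ for $m=0,\dots,\lceil\al\rceil$. The mass of $u_{\la,\si}$ is $8\pi\beta-4\pi(\beta-\si)$, so $u_{\la,\si}\in\CR_{\la,\beta}$. The numbers $0,1,\dots,\lceil\al\rceil,\beta$ are at least $\la_\al>\la$ apart, so the corresponding sets $\CR_{\la,s}$ are disjoint. Now apply Theorem \ref{thm:all}.

(ii) As $\la\to0$ we have $\si\to\beta$, and uniformly on $\ov B$
\[
e^{-u_{\la,0}/2}=\frac{\beta+\si+(\beta-\si)r^{2\beta}}{2\beta}\to1,\qquad
e^{-u_{\la,\si}/2}=\frac{\beta-\si+(\beta+\si)r^{2\beta}}{2\beta}\to r^{2\beta}.
\]
So $u_{\la,0}\to0$, while $u_{\la,\si}$ stays bounded away from the origin. The mass of $u_{\la,\si}$, which tends to $8\pi\beta$, therefore concentrates at $0$.

Fix a positive integer $m<\beta$. Then $q\to q_*:=r_{\al,m}^m$, where $q_*^2=(\beta-m)/(\beta+m)$. Hence, uniformly on $\ov B$,
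\[
e^{-u_{\la,m}/2}\to\frac1{\beta^2-m^2}\Big|\beta-m\frac{1+q_*z^m}{1-q_*z^m}\Big|^2=\Big|\frac{z^m-q_*}{1-q_*z^m}\Big|^2.
\]
Thus $u_{\la,m}$ stays bounded away from the $m$ roots of $z^m=r_{\al,m}^m$. Its mass, which tends to $8\pi m$, concentrates at these roots. Since $u_{\la,m}$ is invariant under rotation by $2\pi/m$, each root receives $8\pi$.

(iii) By (i), for large $n$ each $u_n$ belongs, up to rotation, to one of the finitely many families in (ii). Suppose a family occurs for infinitely many $n$, and pass to a subsequence in that family along which the rotation angles converge. The limit measure is then a rotation of the one found in (ii). Different families have limits of different total mass, so exactly one family occurs infinitely often. It is the one whose limit has the prescribed form.
\end{proof}

\section{Critical points and non-degeneracy}\label{sec:further}

The two remaining theorems follow by running Section \ref{sec:normal} at $\la=0$ and by linearizing it.

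\subsection{Proof of Theorem \ref{thm:crit}}
Take $\la=0$, $\si=\beta$ and
\[
u=-4\sum_j\log\Big|\frac{z-z_j}{1-\bar z_jz}\Big|,\qquad F=\sum_j\frac{1+\bar z_jz}{1-\bar z_jz}.
\]
Then $u$ is harmonic near $\pa B$, vanishes on $\pa B$, and satisfies \eqref{eq:p} with $p=\Re F$. So the function $T$ of \eqref{eq:T}, which is now rational with $T(0)=0$, satisfies \eqref{eq:Tb}. Near $z_j$ we have $Du=-2s+c_j+O(z-z_j)$, where $s=z_j/(z-z_j)$ and
\[
c_j=-2-2\sum_{k\ne j}\frac{z_j}{z_j-z_k}+2\sum_k\frac{z_j}{z_j-\bar z_k^{-1}}=z_j\pa_{z_j}\Phi_m-\beta-1.
\]
Since $Ds=-s^2-s$, we get $T=-(z_j\pa_{z_j}\Phi_m)\,s+O(1)$. So the configuration is critical if and only if $T$ has no pole in $B$.

If $T$ has no pole in $B$, then \eqref{eq:BO} follows as in Proposition \ref{prop:red}. Conversely, \eqref{eq:BO} and \eqref{eq:Tb} give $T=DF$ on $\pa B$, hence everywhere, and $DF$ has no pole in $B$. Now $F$ is non-constant and $F(0)=m$. By Proposition \ref{prop:AT}, \eqref{eq:BO} holds if and only if $m<\beta$ and $F=m(1+cz^m)/(1-cz^m)$ with $|c|=r_{\al,m}^m$. By partial fractions, this identity for $F$ holds exactly when the $z_j$ are the $m$ roots of $z^m=\bar c$. \qed

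\subsection{Proof of Theorem \ref{thm:nondeg}}
We may assume $u=u_{\la,m}$; let $F=F_m=p+ih$. A solution $\phi$ of \eqref{eq:lin} has the same regularity as $u$. Define $E=\eta+i\kappa\in\AR$ by $\eta=-\phi_r/4$ on $\pa B$. As in Proposition \ref{prop:red}, the function $\dot T=\frac12(Dv\,D\phi-D^2\phi)$ is holomorphic, vanishes at $0$, and equals $(2p-\si)\eta-i\eta_\theta$ on $\pa B$. Hence $\dot T=DE$ and
\begin{equation}\label{eq:eta}
\eta_r=(2p-\si)\eta\quad\text{on }\pa B.
\end{equation}
If $\eta\equiv0$, then $D(e^{-v}D\phi)=-2e^{-v}\dot T=0$, and $\phi\equiv0$ as in Proposition \ref{prop:unique}.

For $m\in\{0,\si\}$, \eqref{eq:eta} reads $\eta_r=\mp\si\eta$. By \eqref{eq:range}, $\si$ is not an integer, so Fourier expansion gives $\eta\equiv0$.

Let $0<m<\si$ and $H=DE-FE\in\AR$. On $\pa B$,
\[
\Re H=(p-\si)\eta+h\kappa,\qquad\Im H=-\eta_\theta-p\kappa-h\eta.
\]
There we also have $h_\theta=p(p-\si)$, $\kappa_\theta=(2p-\si)\eta$ and, by \eqref{eq:G}, $p_\theta=-ph$. These give $(\Im H)_r=-(\Re H)_\theta=(p-\si)\Im H$. By Lemma \ref{lem:hopf}, $H\equiv H(0)=-mE(0)$. For $\chi=(1-qz^m)^2E$ this becomes
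\[
D\chi-m\chi=-mE(0)(1-qz^m)^2.
\]
The coefficient of $z^m$ shows that $E(0)=0$, and then $\chi$ is a multiple of $z^m$. Thus $E$ is a complex multiple of $DF$, so $\eta=c_1p_\theta+c_2p_r$ on $\pa B$ with real $c_1,c_2$. The solution $u_\theta$ of \eqref{eq:lin} corresponds to $\eta=p_\theta$. Replacing $\phi$ by $\phi-c_1u_\theta$, we may therefore assume $c_1=0$. Integrating \eqref{eq:eta} and using $\int_{\pa B}\eta_r=\int_{\pa B}p_r=0$, we obtain
\[
0=c_2\int_{\pa B}(2p-\si)p_r\rd\theta=2c_2\int_B|\nabla p|^2\rd x.
\]
Hence $c_2=0$, so $\eta\equiv0$ and $\phi\equiv0$. \qed

\end{document}
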